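\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
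\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{^{\mathrm{op}}}

\begin{document}
\begin{center}
{\LARGE\bf Factors of type III with prescribed \vspace{2mm} \\ finite index bimodules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Every type III factor has modular endomorphisms, which are classified by the cocycles of its flow of weights. We prove that there are no other unavoidable finite index bimodules. Let $N$ be any type III factor with separable predual and let $\cS$ be any countable set of finite index $N$-$N$-bimodules. We embed $N$, with expectation, into a factor $M$ with the same flow of weights, whose category of all finite index bimodules is equivalent to the one generated by $\cS$ and the modular endomorphisms. In particular, the flow of weights and a countable rigid C$^*$-tensor category can be prescribed independently, and there are type III$_1$ factors without proper irreducible finite index subfactors.
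\end{abstract}

\section*{Introduction}

The finite index bimodules of a factor $M$ form a tensor category. It contains the group $\Out(M)$ and it encodes the finite index subfactors of $M$. Building on the work of Ioana, Peterson and Popa \cite{IPP}, Vaes proved in \cite{V1} that this category can be trivial when $M$ is of type II$_1$. Explicit examples and further computations followed in \cite{V2,DV}. The representation category of a compact group was realized in \cite{FV}, and every finite C$^*$-tensor category in \cite{FR}. Embeddings of arbitrary index between certain II$_1$ factors were classified in \cite{PV2}.

For a factor of type III, the category is never trivial. It contains Connes' modular automorphisms \cite{C} and the extended modular automorphisms of \cite{CT}. More generally, Izumi \cite{Iz} associated a \emph{modular endomorphism} of index $n^2$ with every $\mathrm{U}(n)$-valued cocycle of the flow of weights. The type III problem is therefore to decide what else the category must contain and what else it can contain.

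We solve this problem for all categories that are countably generated over their modular part. \emph{Any countably many finite index bimodules of any type III factor generate, together with the modular endomorphisms, the entire bimodule category of another factor with the same flow of weights.} No hypothesis is made on the factor, on its flow, or on the way the bimodules interact with the modular theory. We also determine all endomorphisms of the new factor whose range admits a conditional expectation. Starting from the empty set of bimodules, we get for every flow a factor whose generalized symmetries are all modular.

The closest earlier results concern automorphisms of type III$_1$ factors. Chakraborty \cite{Cha} constructed such a factor with $\Out(M) = \R$. Novac and Vaes \cite{NV} realized as $\Out(M)$ every second countable locally compact group, and more generally every centralizer group, with a central copy of $\R$. Their groups need not be countable modulo $\R$, so their theorem is not contained in ours. Our factors are never injective, and we make no claim about which categories act on injective factors.

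The proof has two parts. We first enlarge the given factor to a factor $D$ with two embeddings $\pi_1,\pi_2$ of the hyperfinite II$_1$ factor $R$. An endomorphism belongs to the desired category exactly when it preserves both embeddings up to multiplicity. This is the main new point: although all the modular symmetries have to be retained, they can be recognized on two \emph{finite hyperfinite} subalgebras. We then amalgamate a property (T) factor to $D$ along $\pi_1$ and $\pi_2$. As in \cite{IPP,V1}, rigidity forces every endomorphism to respect the amalgam. The Baire category arguments of these papers are replaced by a version of Popa's coarse embedding theorem \cite{P2}.

\section*{Notations and preliminaries}

All von Neumann algebras have separable predual. Homomorphisms are normal and preserve adjoints, but need not be unital. Endomorphisms are unital. Conditional expectations are normal and faithful. We write $R$ for the hyperfinite II$_1$ factor and $\prec$ for Popa's intertwining relation, as recalled in the appendix of \cite{V1}. A $P_1$-$P_2$-bimodule is \emph{coarse} if it is contained in a multiple of $L^2(P_1) \ot L^2(P_2)$.

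For homomorphisms $\pi,\pi' : P \to M$, put
$$(\pi,\pi')_M = \{ w \in \pi'(1) M \pi(1) \mid w \pi(x) = \pi'(x) w \;\;\text{for all}\;\; x \in P \} \; .$$
We omit the subscript when it is clear. We write $\pi' \ll \pi$ if the range projections of the elements of $(\pi,\pi')$ have supremum $\pi'(1)$. Equivalently, $f (\pi,\pi') \neq \{0\}$ for every non-zero projection $f \in (\pi',\pi')$. In that case, a maximality argument gives partial isometries $w_k \in (\pi,\pi')$ with $\sum_k w_k w_k^* = \pi'(1)$. The relation $\ll$ is transitive and is preserved when an endomorphism of $M$ is applied to both sides.

The \emph{core} of $M$ is $\wt M = M \rtimes_{\si^\varphi} \R$, with dual action $\theta$ and trace $\Tr$ satisfying $\Tr \circ \theta_s = e^{-s} \Tr$. The \emph{flow of weights} is the restriction of $\theta$ to $\cZ(\wt M)$. Conversely, a semifinite algebra with such a trace scaling action is the core of its fixed point algebra. If $P$ lies in the centralizer $M_\varphi$, then
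\begin{equation}\label{eq.comm}
P' \cap \wt M = (P' \cap M) \rtimes_{\si^\varphi} \R \; .
\end{equation}
We refer to \cite{Ta} for modular theory.

Let $P$ be a II$_1$ factor. We call a homomorphism $\pi : P \to M$ \emph{tame} if $\pi(P) \subset M_\omega$ for some faithful normal state $\omega$. Tameness is preserved by cutting with a projection of $(\pi,\pi)$, by conjugating with a partial isometry with support $\pi(1)$, by countable direct sums, and by composing with an embedding with expectation. We use two facts about a non-zero tame $\pi$.
\begin{itemize}
\item[(T1)] Let $p \in \wt M$ be a projection of finite trace and central support $1$. There is a non-zero partial isometry $v \in \M_{1,n}(\C) \ot \wt M p$ with $vv^* \in (\pi,\pi)_{\wt M}$. Indeed, $\pi(P)$ commutes with the copy of $L(\R)$ given by $\omega$, and hence with a non-zero finite projection $f \leq \pi(1)$. A non-zero central cut-down of $f$ is subequivalent to a finite multiple of $p$.
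\item[(T2)] View $\wt M \subset M \ot \B(L^2(\R))$. The Connes cocycle between $\omega$ and $\varphi$ gives a unitary in $M \ot \B(L^2(\R))$ conjugating $\pi(x) \in \wt M$ to $\pi(x) \ot 1$, for all $x \in P$. Taking slices, we see that for tame $\pi$ and $\pi'$, $(\pi,\pi')_{\wt M} \neq \{0\}$ implies $(\pi,\pi')_M \neq \{0\}$.
\end{itemize}

\begin{lemma}\label{lem.novector}
Let $P$ be a II$_1$ factor and $Y$ a finite von Neumann algebra. Let $H_1$ be an $X$-$Y$-bimodule, $H_2$ a $Y$-$P$-bimodule and $\pi : P \to X$ a homomorphism. Suppose that $Y$ is abelian, or that $Y$ is amenable and $P$ is not. If $\xi \in H_1 \ot_Y H_2$ satisfies $\pi(x) \xi = \xi x$ for all $x \in P$, then $\xi = 0$.
\end{lemma}
\begin{proof}
The commutant $Y'$ of $Y$ on $H_2$ is semifinite and contains $P\op$. It acts normally on $H_1 \ot_Y H_2$, commuting with $X$. So the vector functional of $\xi$ on $Y'$ is $P\op$-central. If $\xi \neq 0$, a spectral projection of its density gives an embedding of $P\op$ into a finite corner of $Y'$. This corner is of type I in the first case and amenable in the second. Both are impossible.
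\end{proof}

\section*{The bimodule category of a type III factor}

Let $M$ be a type III factor. Every non-zero separable $M$-$M$-bimodule is isomorphic with $L^2(M)$, with the left action twisted by an endomorphism. So we work with endomorphisms. We say that $\rho$ is \emph{with expectation} if there is a conditional expectation of $M$ onto $\rho(M)$. This property passes to compositions and subobjects.

The finite index endomorphisms form a rigid C$^*$-tensor category $\End_0(M)$. They are exactly the endomorphisms admitting a solution of the conjugate equations, see \cite{LR}. We write $d(\rho)$ for the dimension, $\overline\rho$ for the conjugate, and $\mu \subset \rho$ when $\mu$ is a subobject of $\rho$. \emph{Frobenius reciprocity} holds in the form $(\rho \pi,\pi') \cong (\pi,\overline\rho \pi')$, for $\rho \in \End_0(M)$ and arbitrary homomorphisms $\pi,\pi' : P \to M$.

We need the following results of Izumi: Theorem 2.4, Proposition 2.5, Theorem 3.3 and Proposition 3.4 in \cite{Iz}.
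\begin{itemize}
\item[(I1)] Every $\rho \in \End_0(M)$ has a \emph{canonical extension} $\wt\rho$ to $\wt M$. It commutes with $\theta$ and $\Tr \circ \wt\rho = d(\rho) \Tr$. Moreover, $\wt{\rho\mu} = \wt\rho \, \wt\mu$ and $(\rho,\mu) \subset (\wt\rho,\wt\mu)$.
\item[(I2)] One calls $\rho$ \emph{modular} if $\wt\rho(x) = \sum_{a=1}^n V_a x V_a^*$ for isometries $V_a \in \wt M$. Then $n = d(\rho)$, and $(V_a^* \theta_s(V_b))_{ab}$ is a $\mathrm{U}(n)$-valued cocycle of the flow of weights. This gives a bijection between unitary equivalence classes of modular endomorphisms and cohomology classes, compatible with direct sums, products and conjugates.
\item[(I3)] An irreducible $\rho \in \End_0(M)$ with $(\id,\wt\rho) \neq \{0\}$ is modular.
\end{itemize}
For a flow $F$, we write $\Mod(F)$ for the tensor category of its finite dimensional unitary cocycles.

\begin{lemma}\label{lem.unique}
Let $\rho \in \End_0(M)$ be irreducible. If an endomorphism $\rho'$ of $\wt M$ extends $\rho$, commutes with $\theta$ and satisfies $\Tr \circ \rho' = d(\rho) \Tr$, then $\rho' = \wt\rho$.
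\end{lemma}
\begin{proof}
Let $\lambda_t$ be the canonical unitaries of the crossed product. The unitary $\wt\rho(\lambda_t)^* \rho'(\lambda_t)$ is fixed by $\theta$ and commutes with $\rho(M)$, so it is a scalar. Hence $\rho' = \wt\rho \circ \theta_r$ for some $r \in \R$. Comparing traces gives $r = 0$.
\end{proof}

\section{Statement of the main result}

For $\cS \subset \End_0(N)$, denote by $\la \cS \ra$ the smallest full subcategory of $\End_0(N)$ that contains $\cS$ and all modular endomorphisms, and that is closed under products, conjugates, finite direct sums and subobjects.

\begin{theorem}\label{thm.main}
Let $N$ be a type III factor with separable predual and let $\cS \subset \End_0(N)$ be countable. There exists a type III factor $M$ with separable predual such that the following hold.
\begin{enumerate}
\item $M$ contains a copy of $N$ with expectation and has the same flow of weights as $N$.
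\item There is a unitary tensor equivalence $\la \cS \ra \simeq \End_0(M)$. It maps every modular endomorphism to a modular endomorphism with the same cocycle.
\item Every endomorphism of $M$ with expectation is a countable direct sum of finite index endomorphisms.
\end{enumerate}
\end{theorem}

The flows of weights of type III factors are all the ergodic non-singular flows other than the translation action of $\R$ on itself, see \cite{CT}. We call them \emph{type III flows}.

\begin{corollary}\label{cor.minimal}
Every type III flow is the flow of weights of a factor $M$ all of whose finite index endomorphisms are modular. The index of every irreducible finite index subfactor of $M$ is an integer. If $M$ is of type III$_1$, the only such subfactor is $M$ itself.
\end{corollary}

\begin{corollary}\label{cor.category}
Let $F$ be a type III flow. Let $\cC$ be a rigid C$^*$-tensor category with simple unit and countably many irreducible objects. There is a factor $M$ with flow of weights $F$ and $\End_0(M) \simeq \Mod(F) \boxtimes \cC$.
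\end{corollary}

{\bf Organization of the proof.} In Section \ref{sec.test}, we enlarge $N$ to a factor $D$ and describe $\la \cS \ra$ as the stabilizer of two embeddings of $R$ into $D$. In Section \ref{sec.amalgam}, we construct $M \supset D$ and show that its endomorphisms with expectation all come from this stabilizer. The results are assembled in Section \ref{sec.proof}. The Appendix provides the hyperfinite subfactors over which we amalgamate.

\section{Recognizing endomorphisms on two hyperfinite subfactors}\label{sec.test}

Fix $N$ and $\cS$, as well as a II$_1$ factor $Q_0$ with property (T) in the sense of \cite{CJ}. Let $\Lambda = \mathbb{Q}$ act on $\R$ by translation and consider the II$_\infty$ factor $S = L^\infty(\R) \rtimes \Lambda$, with canonical unitaries $u_g$. It carries the trace preserving flow $\beta$ given by $(\beta_s f)(x) = f(x-s)$ and $\beta_s(u_g) = u_g$. Write $\theta^N$ for the dual action on $\wt N$ and put
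$$\wt D = \wt N \ot Q_0 \ot S \ot S \ot R \ot R \; , \qquad \theta_s = \theta^N_s \ot \id \ot \beta_s \ot \beta_s \ot \id \ot \id \; .$$
This action scales the trace, so $\wt D$ is the core of $D := \wt D^\theta$. Since $\cZ(\wt D) = \cZ(\wt N)$, the algebra $D$ is a type III factor with the same flow of weights as $N$. We have $D = D_0 \ot R \ot R$, and $Q_0$ is a tensor factor of $D_0$.

For $j = 1,2$, let $S_j$ be the $j$-th copy of $S$ and write $\wt D = \cD_j \ot S_j$. Put
$$\wt L_j = \cD_j \ot L^\infty(\R) \quad\text{and}\quad L_j = \wt L_j^\theta \; .$$
Then $\wt D = \wt L_j \rtimes \Lambda$ and $D = L_j \rtimes \Lambda$. The elements of $L_j$ are the functions $x \mapsto \theta_x(y)$ with $y \in \cD_j$. Under the resulting isomorphism $L_j \cong \cD_j$, the automorphism $\Ad u_g$ becomes $\theta_{-g}$. For $g \neq 0$ it scales the trace and is therefore properly outer. So $L_j' \cap D = \cZ(L_j)$. This algebra is central in $\wt L_j$, and $\Lambda$ acts ergodically on it.

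\begin{lemma}\label{lem.enlarge}
The factor $D$ contains a copy of $N$ with expectation. The formula $\Psi(\psi) = (\wt\psi \ot \id)|_D$ defines a fully faithful unitary tensor functor $\End_0(N) \to \End_0(D)$. The canonical extension of $\Psi(\psi)$ is $\wt\psi \ot \id$.
\end{lemma}
\begin{proof}
Let $f_{s,k}$ be the indicator function of $\{x \mid \lfloor x \rfloor - \lfloor x-s \rfloor = k\}$. Then $v_s = \sum_{k \in \Z} f_{s,k} u_{-k}$ is a $\beta$-cocycle, and $\Ad v_s \circ \beta_s$ fixes $1_{[0,1)}$ and the $u_k$, $k \in \Z$. So $\beta$ is cocycle conjugate to a flow $\beta^0 \ot \id$ on $S^0 \ot \B(\ell^2)$, where $S^0$ is a II$_1$ factor. Every cocycle of a trace scaling flow is a coboundary (Theorem III.5.1 in \cite{CT}). Hence
$$D \cong (\wt N \ot Q_0 \ot S^0 \ot S^0 \ot R \ot R)^{\R} \ot \B(\ell^2) \; .$$
Slicing with the traces and a faithful normal state on $\B(\ell^2)$ gives a conditional expectation onto $N$.

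By (I1), $\Psi$ is a unitary tensor functor, acting on intertwiners by the inclusion $N \ot 1 \subset D$. By Frobenius reciprocity, fullness follows once we show that every $t \in (\id,\Psi(\psi))$ lies in $(\id,\psi)$. Such a $t$ commutes with $Q_0$, with $R \ot R$, with all $u_g \ot u_h$ and with the functions $f(x_1-x_2) \in L^\infty(\R^2)$. So its Fourier expansion is $\sum_g t_g \ot u_g \ot u_g$ with $t_g \in \wt N$. As $t$ is fixed by $\theta$, we have $t_g \in N$.

The intertwining relation for the functions $x_1 \mapsto \theta^N_{x_1}(y)$ gives $\wt\psi(y) t_g = t_g \theta^N_{-g}(y)$ for all $y \in \wt N$. Taking $y \in N$, we find that $t_g \in (\id,\psi) \subset (\id,\wt\psi)$ and that $t_g^* t_g$ is a scalar. Thus $t_g \neq 0$ implies $\theta^N_g = \id$, that is, $g = 0$.

The last statement follows from Lemma \ref{lem.unique} if $\psi$ is irreducible, and by taking direct sums in general.
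\end{proof}

Denote by $\cG$ the class of endomorphisms of $D$ that are unitarily equivalent to an element of $\Psi(\la \cS \ra)$. By Lemma \ref{lem.enlarge} and (I2), $\Psi$ preserves modular endomorphisms and their cocycles, and $\cG = \la \Psi(\cS) \ra$.

The next lemma allows us to test centrality for an arbitrary finite algebra on a hyperfinite factor, for all bimodules at once. It is related to Popa's ergodic embeddings \cite{P3}. The twisting in its proof is that of the infinite tensor product actions of \cite{V3}.

\begin{lemma}\label{lem.pin}
Let $P$ be a finite von Neumann algebra. There is a hyperfinite II$_1$ subfactor $T \subset P \ot R$ such that, for every $P$-$P$-bimodule $K$, every $T$-central vector in $K \ot L^2(R)$ is of the form $\eta \ot 1$ with $\eta$ a $P$-central vector.
\end{lemma}
\begin{proof}
Choose unitaries $(v_n)_{n \in \Z}$ generating $P$, with $v_0 = 1$ and $v_{-n} = v_n^*$. Choose non-zero projections $f_n \in R$ with sum $1$, with $\tau(f_{-n}) = \tau(f_n)$ and $\tau(f_0) \geq 1/2$. Put $u = \sum_n v_n \ot f_n$. The operator
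$$\Phi(\eta) = \sum_n \tau(f_n) \, v_n \eta v_n^*$$
is a positive contraction on $K$ whose fixed vectors are the $P$-central ones.

Now write $R$ as an infinite tensor product of copies of $R$, and let $R_{\leq k}$ be the product of the first $k$ copies. Let $u_k$ be $u$ with its second leg in position $k$, and put $W_k = u_1 \cdots u_k$. The maps $y \mapsto W_k (1 \ot y) W_k^*$ on $R_{\leq k}$ are compatible and trace preserving. Let $T$ be the range of the embedding of $R$ that they define.

Let $\xi$ be $T$-central and orthogonal to $\eta \ot 1$ for every $P$-central $\eta$. We show that $\xi = 0$. Denote by $E_k$ the projection onto $K \ot L^2(R_{\leq k})$. It commutes with conjugation by $W_k$, and $W_k^* \xi W_k$ is $R_{\leq k}$-central. Therefore
$$E_k \xi = W_k (\eta_k \ot 1) W_k^* \; ,$$
where $\eta_k \in K$ is orthogonal to the $P$-central vectors and $\|\eta_k\| \leq \|\xi\|$. Applying $E_m$ with $m \leq k$ gives $\eta_m = \Phi^{k-m} \eta_k$. Hence
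$$\|\eta_m\|^2 = \la \Phi^{k-m} \eta_m, \eta_k \ra \to 0 \quad\text{as}\;\; k \to \infty \; .$$
So $E_m \xi = 0$ for all $m$, and $\xi = 0$.
\end{proof}

\begin{lemma}\label{lem.cocycle}
Let $j \in \{1,2\}$ and let $\nu$ be an endomorphism of $D$ with expectation such that $(\id|_{L_j}, \nu|_{L_j})_D \neq \{0\}$. Then $\nu$ contains an irreducible $\mu \in \End_0(D)$ for which there are isometries $w_1,\ldots,w_n \in D$ with
$$\wt\mu(x) = \sum_{a=1}^n w_a x w_a^* \quad\text{for all}\;\; x \in \wt L_j \; .$$
\end{lemma}
\begin{proof}
Write $L = L_j$ and $Z = \cZ(L) = L' \cap D$. The given intertwiner space is invariant under $w \mapsto \nu(u_g) w u_g^*$. So the supremum of its range projections commutes with $\nu(D)$. Passing to a subobject, we may assume that it equals $1$.

Then $\nu(L)' \cap D$ is of type I with center $\nu(Z)$. It is homogeneous, because $\Lambda$ acts ergodically on $Z$. We thus find intertwining isometries $w_a$, indexed by a set of cardinality $n \leq \infty$, with $\sum_a w_a w_a^* = 1$. They identify $\nu$ with a homomorphism $D \to \B(\ell^2_n) \ot D$ of the form
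\begin{equation}\label{eq.cocycle}
\nu(x) = 1 \ot x \quad (x \in L) \; , \qquad \nu(u_g) = c_g (1 \ot u_g) \; ,
\end{equation}
with unitaries $c_g \in \B(\ell^2_n) \ot Z$.

The expectation onto $\nu(D)$ restricts to an expectation $\B(\ell^2_n) \ot Z \to Z$ that commutes with all $\Ad \nu(u_g)$. Its density $h$ is a field of positive operators of trace one, and $h$ commutes with $\nu(D)$. The spectral projection $1_{[1/k,1]}(h)$ has rank at most $k$ and is non-zero for large $k$. Passing again to a subobject, we may assume that $n < \infty$. Taking $n$ minimal, we obtain an irreducible $\mu$ of the form \eqref{eq.cocycle}.

The inclusion $\mu(D) \subset D$ is isomorphic with $L \rtimes \Lambda \subset \M_n(L) \rtimes \Lambda$, where $\Lambda$ acts by $\Ad \mu(u_g)$. The normalized partial trace $\M_n(L) \to L$ is equivariant, since the entries of $c_g$ are central. It extends to an expectation of index $n^2$. By irreducibility, $d(\mu) = n$.

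Since $Z$ is central in $\wt L_j$, the formulas \eqref{eq.cocycle}, now with $x \in \wt L_j$, define an extension of $\mu$ to $\wt L_j \rtimes \Lambda = \wt D$. It commutes with $\theta$ and scales the trace by $n$. By Lemma \ref{lem.unique}, it equals $\wt\mu$.
\end{proof}

\begin{proposition}\label{prop.test}
There are non-zero tame homomorphisms $\pi_1,\pi_2 : R \to D$, with $\pi_1(1) + \pi_2(1) = 1$ and with both $(\pi_j,\pi_j)$ abelian, such that the class
$$\cE = \{ \si \in \End(D) \mid \si \pi_1 \ll \pi_1 \;\;\text{and}\;\; \si \pi_2 \ll \pi_2 \}$$
has the following two properties. It contains $\cG$. Every $\si \in \cE$ with expectation is a countable direct sum of irreducible elements of $\cG$.
\end{proposition}
\begin{proof}
{\bf Step 1. Two embeddings $\kappa_1,\kappa_2$.} Write $L_j = P_j \ot \B(\ell^2) \ot R \ot R$, where $P_j \subset D_0$ is finite. Then $P_j \ot R \ot R$ lies in the centralizer of a faithful normal state on $D$. Denote its vector by $\xi_j \in L^2(D)$. Apply Lemma \ref{lem.pin} to $P_j$ and the $j$-th copy of $R$. The resulting subfactor and the \emph{other} copy of $R$ generate a hyperfinite II$_1$ factor. It is the range of a tame unital embedding $\kappa_j : R \to D$.

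Let $\nu$ be an endomorphism of the form $\nu_0 \ot \id \ot \id$ and let $w \in (\kappa_j,\nu\kappa_j)$. Lemma \ref{lem.pin}, applied to the vector $w \xi_j$, shows that
\begin{equation}\label{eq.pin}
\nu(x) w = w x \quad\text{for all}\;\; x \in P_j \ot R \ot R \; .
\end{equation}
For $\nu = \id$, we get that $(\kappa_j,\kappa_j) \cong \B(\ell^2) \ot \cZ(L_j)$ is of type I. If $w \neq 0$ and $(e_{kl})$ are the matrix units of $\B(\ell^2)$, then $\sum_i \nu(e_{ik}) w e_{li}$ is non-zero for some $k,l$. So,
\begin{equation}\label{eq.pinL}
(\kappa_j,\nu\kappa_j) \neq \{0\} \quad\Longrightarrow\quad (\id|_{L_j},\nu|_{L_j}) \neq \{0\} \; .
\end{equation}

{\bf Step 2. Definition of $\pi_j$.} Let $\cW$ be the countable monoid generated by the $\Psi(\psi)$ and $\Psi(\overline\psi)$, $\psi \in \cS$. For $\psi \in \cW$, the expectation onto $\psi(D)$ maps $(\psi\kappa_j,\psi\kappa_j)$ onto the type I algebra $\psi((\kappa_j,\kappa_j))$ and satisfies a Pimsner--Popa inequality. An algebra with such an expectation onto a type I subalgebra is of type I, see 1.1.2 in \cite{P1}.

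So the relative commutant of the tame embedding $\bigoplus_{\psi \in \cW} \psi\kappa_j$ is of type I. Cut by an abelian projection of central support $1$ in this commutant, and call the result $\pi_j$. Since $D$ is of type III, we may conjugate so that $\pi_1(1) + \pi_2(1) = 1$. By construction, $(\pi_j,\pi_j)$ is abelian and
$$\pi_j \ll \bigoplus_{\psi \in \cW} \psi\kappa_j \ll \pi_j \; .$$

{\bf Step 3. $\cG \subset \cE$.} The class $\cE$ contains $\cW$ and is closed under products, direct sums and subobjects. Let $\mu$ be modular, with $\wt\mu$ implemented by isometries $V_a$. If $f \in (\mu\pi_j,\mu\pi_j)$ is a non-zero projection, some $f V_a$ is a non-zero element of $(\pi_j, f \mu\pi_j)_{\wt D}$. By (T2), $(\pi_j, f\mu\pi_j)_D \neq \{0\}$. Hence $\mu \in \cE$.

{\bf Step 4. The converse.} Let $\si \in \cE$ be with expectation. By maximality, it suffices to find one irreducible element of $\cG$ inside $\si$.

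We have $\si\kappa_j \ll \bigoplus_\psi \psi\kappa_j$ for $j = 1,2$. Each of the two tensor factors $R$ of $D$ lies in the range of $\kappa_1$ or $\kappa_2$, and is fixed pointwise by $\cW$. So, for each of these factors, the bimodule of $\si$ is generated by its $R$-central vectors. It therefore splits as $K \ot L^2(R) \ot L^2(R)$. After a unitary conjugacy, $\si = \si_0 \ot \id \ot \id$.

Take $\psi_1 \in \cW$ with $(\psi_1\kappa_1,\si\kappa_1) \neq \{0\}$. By Frobenius reciprocity and \eqref{eq.pinL}, Lemma \ref{lem.cocycle} applies to $\overline{\psi_1}\si$. We find an irreducible finite index $\mu_1 \subset \overline{\psi_1}\si$ such that $\wt\mu_1$ is implemented by isometries on $\wt L_1$.

Since $\mu_1 \in \cE$, we can repeat the argument with $\mu_1$ instead of $\si$ and with $j = 2$. We find $\psi_2 \in \cW$ and an irreducible $\mu_2 \subset \overline{\psi_2}\mu_1$ such that $\wt\mu_2$ is implemented on $\wt L_2$ by isometries $w_a$. Take an isometry $t \in (\mu_1,\psi_2\mu_2)$. The factor $S_1$ lies in $\wt L_2$ and is fixed pointwise by $\wt\psi_2$. So every $v = t^* \psi_2(w_a)$ satisfies
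\begin{equation}\label{eq.S1}
\wt\mu_1(y) v = v y \quad\text{for all}\;\; y \in S_1 \; ,
\end{equation}
and one of them is non-zero.

As in \eqref{eq.cocycle}, view $\wt\mu_1$ as a homomorphism $\cD_1 \ot S_1 \to \M_n(\cD_1 \ot S_1)$ that is the diagonal embedding on $\cD_1$, and view $v$ as a column. Then $\wt\mu_1(S_1) \subset \M_n(\cZ(\cD_1) \ot S_1)$. Let $E$ be a conditional expectation of $\cD_1$ onto its center. For a suitable $b \in \cD_1$, the column $(E \ot \id)((b \ot 1) v)$ is non-zero. It still satisfies \eqref{eq.S1}, and it commutes with $\cD_1$. So $(\id,\wt\mu_1) \neq \{0\}$, and $\mu_1$ is modular by (I3).

Thus $\psi_1\mu_1 \in \cG$. By Frobenius reciprocity, $(\psi_1\mu_1,\si) \neq \{0\}$, which ends the proof.
\end{proof}

\section{Endomorphisms of an amalgamated free product}\label{sec.amalgam}

We use two results about property (T). The first is Theorem 4.3 in \cite{IPP}; see also Theorem 5.4 in \cite{PV1}. The second is the main result of \cite{Oz}.

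\begin{theorem}[Ioana--Peterson--Popa]\label{thm.IPP}
Let $X = X_1 *_{X_0} X_2$ be a tracial amalgamated free product, $r \in X$ a projection and $P \subset r X r$ a II$_1$ factor with property (T). Then $P \prec_X X_1$ or $P \prec_X X_2$.
\end{theorem}

\begin{theorem}[Ozawa]\label{thm.Ozawa}
For every II$_1$ factor $X$ with separable predual, there is an infinite simple group with property (T) that does not embed into the unitary group of $X$.
\end{theorem}

Take a projection $p \in \wt D$ of finite trace and central support $1$. Apply Theorem \ref{thm.Ozawa} to a II$_1$ factor containing all the algebras $\M_n(p \wt D p)$, and let $Q$ be the von Neumann algebra of the resulting group. Then $Q$ is a II$_1$ factor with property (T), and by (T1),
\begin{equation}\label{eq.noQ}
\text{there is no non-zero tame homomorphism}\;\; Q \to D \; .
\end{equation}

For a homomorphism $\gamma : Q \to \M_n(Q)$, let $K(\gamma)$ be the bimodule $(\M_{1,n}(\C) \ot L^2(Q))\gamma(1)$, with right action through $\gamma$. Proposition \ref{prop.pair} provides hyperfinite II$_1$ subfactors $R_1,R_2 \subset Q$ with the following properties.
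\begin{itemize}
\item[(a)] $L^2(Q) \ominus L^2(R_j)$ is a coarse $R_j$-$R_j$-bimodule.
\item[(b)] $L^2(Q)$ is a coarse $R_l$-$R_j$-bimodule when $l \neq j$.
\item[(c)] If $K(\gamma)$ has no non-zero $Q$-central vector, it is a coarse $R_l$-$R_j$-bimodule for all $l,j$.
\end{itemize}

We regard the homomorphism $\pi_j$ of Proposition \ref{prop.test} as defined on $R_j$. Put $e_j = \pi_j(1)$, $Z_j = (\pi_j,\pi_j)$ and $Z = Z_1 \oplus Z_2$. Choose a faithful normal state $\varphi$ on $D$ whose centralizer contains both $\pi_j(R_j)$. Its modular group preserves the abelian algebra $Z$ and hence fixes it pointwise. So the $\pi_j(R_j)$ and $Z$ generate a subalgebra
$$A \cong (R_1 \ot Z_1) \oplus (R_2 \ot Z_2)$$
of $D_\varphi$, with $A' \cap D = Z$. Define
$$B = (Q \ot Z_1) \oplus (Q \ot Z_2) \quad\text{and}\quad M = D *_A B \; ,$$
using the $\varphi$-preserving expectation $E_A$ on $D$ and the trace preserving one on $B$. Extend $\varphi$ to $M$ by means of the expectation $E_D$. Then $B \subset M_\varphi$. Denote by $\iota_j : Q \to e_j M e_j$ the two natural embeddings, so that $\iota_j$ extends $\pi_j$.

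Splitting off the last letters of reduced words gives bimodules $H,H',H''$ with
\begin{align}
L^2(M) \ominus L^2(D) &= H \ot_A \bigl(L^2(B) \ominus L^2(A)\bigr) \ot_A L^2(D) && \text{as $D$-$D$-bimodules,} \label{eq.DD}\\
L^2(M) \ominus L^2(B) &= H' \ot_A L^2(B) && \text{as $B$-$B$-bimodules,} \label{eq.BB}\\
L^2(M) &= H'' \ot_A L^2(B) && \text{as $D$-$B$-bimodules.} \label{eq.DB}
\end{align}

\begin{lemma}\label{lem.mixing}
Let $P$ be a II$_1$ factor and $\pi,\pi' : P \to D$ homomorphisms. Every $\xi \in L^2(M)\pi(1)$ satisfying $\pi'(x)\xi = \xi\pi(x)$ for all $x \in P$ belongs to $L^2(D)$. If $\pi$ is tame in $M$, then it is tame in $D$ and $(\pi,\pi')_M \subset D$.
\end{lemma}
\begin{proof}
By (a), $L^2(B) \ominus L^2(A)$ is contained in a multiple of $L^2(A) \ot_Z L^2(A)$. So \eqref{eq.DD} is contained in a multiple of $H \ot_Z L^2(D)$. Lemma \ref{lem.novector} gives the first statement.

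If $\pi$ is tame in $M$, take a positive $\pi(P)$-central vector $\xi$ with support $\pi(1)$. Then $\xi \in L^2(D)$, so $\pi$ is tame in $D$. For $w \in (\pi,\pi')_M$, also $w\xi \in L^2(D)$. Hence $w \xi = E_D(w)\xi$ and $w = E_D(w)$.
\end{proof}

\begin{lemma}\label{lem.flow}
We have $\cZ(\wt M) = \cZ(\wt D)$. So $M$ is a type III factor with the same flow of weights as $D$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.mixing}, $Q_0' \cap M \subset D$. Applying \eqref{eq.comm} to a state that factors through $E_D$ and has $Q_0$ in its centralizer, we get $\cZ(\wt M) \subset \cZ(\wt D)$. Conversely, \eqref{eq.comm} for $\varphi$ gives $\cZ(\wt D) \subset A' \cap \wt D = Z \ot L(\R)$, and this algebra commutes with $B$.
\end{proof}

\begin{lemma}\label{lem.locate}
Let $P$ be a II$_1$ factor with property (T) and $\pi : P \to M$ a non-zero tame homomorphism. At least one of the following holds.
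\begin{itemize}
\item[(i)] There is a non-zero partial isometry $w \in M$ with $ww^* \in (\pi,\pi)$ and $w^* \pi(P) w \subset D$.
\item[(ii)] There are $l \in \{1,2\}$, a homomorphism $\gamma : P \to \M_n(Q)$ and a non-zero partial isometry $w \in \M_{1,n}(\C) \ot \pi(1) M$ with $\pi(x) w = w \, \iota_l(\gamma(x))$ for all $x \in P$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem 5.1 in \cite{U}, $\wt M = \wt D *_{\wt A} \wt B$, where $\wt A = A \ot L(\R)$ and $\wt B = B \ot L(\R)$. Since $\wt A$ is of type II, it contains a projection $p$ of finite trace whose central support in $\wt A$ is $1$. Then $1$ is a sum of projections that are subequivalent to $p$ in $\wt A$. So $p \wt M p$ is the tracial amalgamated free product of $p \wt D p$ and $p \wt B p$ over $p \wt A p$, and likewise for matrix amplifications.

By (T1) and Theorem \ref{thm.IPP}, there are a non-zero $v \in \M_{1,k}(\C) \ot \pi(1)\wt M$ and a homomorphism $\gamma_0$ of $P$ into $\M_k(\wt D)$ or $\M_k(\wt B)$, with $\pi(x) v = v \gamma_0(x)$ for all $x \in P$.

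Suppose first that $\gamma_0(P) \subset \M_k(\wt D)$. We have $\wt D \subset D \ot \B(L^2(\R))$. Conjugate $\pi$ to $\pi \ot 1$ by (T2), and take a non-zero row of the resulting intertwiner. Since $D$ is properly infinite, we obtain a homomorphism $\gamma : P \to D$ and a non-zero $w \in (\gamma,\pi)_M$, which we may take to be a partial isometry. Let $\xi \in L^2(M)$ be a positive $\pi(P)$-central vector with support $ww^*$. Then $w^* \xi w$ is $\gamma(P)$-central, so it lies in $L^2(D)$ by Lemma \ref{lem.mixing}. Its support $w^*w$ belongs to $D$. Hence $w^*\pi(x) w = \gamma(x) w^* w \in D$ and (i) holds.

Suppose next that $\gamma_0(P) \subset \M_k(\wt B)$. Cutting down, we may assume that $\gamma_0(P) \subset \M_k(Q \ot Y)$ with $Y = Z_l \ot L(\R)$, and that $E_{\M_k(\wt B)}(v^*v)$ has support $\gamma_0(1)$. Equip $Y$ with a faithful normal state, and exhaust it by increasing finite dimensional subalgebras $Y_m$. By property (T), the expectations onto $\M_k(Q \ot Y_m)$ converge to the identity uniformly in $\|\cdot\|_2$ on the unit ball of $\gamma_0(P)$. So $\gamma_0(P) \prec Q \ot 1$.

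We get a homomorphism $\gamma : P \to \M_n(Q)$ and a non-zero $v' \in \gamma_0(1) \M_{k,n}(Q \ot Y)$ with $\gamma_0(x) v' = v' \iota_l(\gamma(x))$. The support condition gives $vv' \neq 0$. Now (T2) and a polar decomposition give (ii).
\end{proof}

Let $\si \in \cE$. We say that an endomorphism $\rho$ of $M$ is a \emph{standard extension} of $\si$ if $\rho|_D = \si$ and
\begin{equation}\label{eq.standard}
\rho(\iota_j(x)) \, w = w \, \iota_j(x) \quad\text{for all}\;\; j \in \{1,2\}, \; x \in Q, \; w \in (\pi_j,\si\pi_j)_D \; .
\end{equation}
It suffices to check \eqref{eq.standard} for a family of intertwiners $w'$ whose range projections have supremum $\si(e_j)$. Indeed, for any other $w$, the element $w'^* w$ lies in $Z_j$ and commutes with $\iota_j(Q)$.

\begin{proposition}\label{prop.extend}
Every $\si \in \cE$ has a unique standard extension $\widehat\si$. We have $\widehat{\si\si'} = \widehat\si \, \widehat{\si'}$ and $(\si,\si') \subset (\widehat\si,\widehat{\si'})$. This inclusion is an equality if $\si$ is with expectation.
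\end{proposition}
\begin{proof}
Uniqueness is clear, because $M$ is generated by $D$, $\iota_1(Q)$ and $\iota_2(Q)$.

For existence, fix $j$ and a row $W = (w_k)$ of partial isometries in $(\pi_j,\si\pi_j)$ with $\sum_k w_k w_k^* = \si(e_j)$. The map $\vartheta(z) = W^* \si(z) W$ is a homomorphism $Z_j \to Z_j \ot \B(\ell^2)$. So $b \mapsto W (\id \ot \vartheta)(b) W^*$ is a homomorphism $Q \ot Z_j \to M$. Taking both values of $j$, we get a unital homomorphism $B \to M$ that agrees with $\si$ on $A$ and sends $\iota_j(x)$ to $\sum_k w_k \iota_j(x) w_k^*$. Together with $\si$, it defines a $^*$-homomorphism $\rho$ on the algebraic amalgamated free product.

We claim that
\begin{equation}\label{eq.square}
E_A(w_k^* \si(y) w_m) = 0 \quad\text{whenever}\;\; y \in e_j D e_j \;\;\text{and}\;\; E_A(y) = 0 \; .
\end{equation}
For $z \in Z_j$, the normal functional $\omega(y) = \varphi(z w_k^* \si(y) w_m)$ on $e_j D e_j$ is invariant under conjugation by the unitaries of $\pi_j(R_j)$. The weakly closed convex hull of the conjugates of $y$ contains the $\varphi$-preserving expectation of $y$ onto $Z_j$. So $\omega$ vanishes on the kernel of $E_A$. Applying this to all $\pi_j(a) y$ with $a \in R_j$ proves \eqref{eq.square}.

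Consider a reduced word $y_0 \iota_{j_1}(x_1) y_1 \cdots \iota_{j_n}(x_n) y_n$. Here $n \geq 1$, $x_i \in Q \ominus R_{j_i}$ and $y_i \in D$, while for $0 < i < n$, we have $y_i \in e_{j_i} D e_{j_{i+1}}$ and $E_A(y_i) = 0$. Its image under $\rho$ is a strongly convergent iterated sum of words of the same shape. These are reduced: use \eqref{eq.square} when $j_i = j_{i+1}$, and $E_A(e_1 D e_2) = \{0\}$ otherwise. So $E_D$ vanishes on the image.

The elements $\iota_j(x) z$ with $x \in Q \ominus R_j$ and $z \in Z_j$ span a weakly dense subspace of $B \ominus A$. By normality in each letter, $E_D \circ \rho = \si \circ E_D$ on the algebraic amalgamated free product. So $\varphi \circ \rho$ is the restriction of the faithful normal state $\varphi \circ \si \circ E_D$. Hence $\rho$ extends to an endomorphism $\widehat\si$ of $M$, and it satisfies \eqref{eq.standard}.

The composition $\widehat\si \, \widehat{\si'}$ satisfies \eqref{eq.standard} for all intertwiners $\si(w') w$ with $w' \in (\pi_j,\si'\pi_j)$ and $w \in (\pi_j,\si\pi_j)$. So it is the standard extension of $\si\si'$. If $t \in (\si,\si')$ and $w \in (\pi_j,\si\pi_j)$, then $tw \in (\pi_j,\si'\pi_j)$ and
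$$t \, \widehat\si(\iota_j(x)) \, w = t w \, \iota_j(x) = \widehat{\si'}(\iota_j(x)) \, t w \; .$$
Thus $t \in (\widehat\si,\widehat{\si'})$. Finally, if $\si$ is with expectation, $\si|_{Q_0}$ is tame and Lemma \ref{lem.mixing} gives $(\widehat\si,\widehat{\si'}) \subset D$.
\end{proof}

\begin{proposition}\label{prop.rigid}
Every endomorphism $\rho$ of $M$ with expectation is unitarily conjugate to $\widehat\si$, for some $\si \in \cE$ with expectation.
\end{proposition}
\begin{proof}
{\bf Step 1. We may assume that $\rho(D) \subset D$.} Write $D = Q_0 \ot D_1$. The algebra $X = \rho(Q_0)' \cap M$ has an expectation onto the type III factor $\rho(D_1)$. By \cite{To}, $X$ is of type III.

Let $f \in X$ be a non-zero projection and apply Lemma \ref{lem.locate} to $f\rho|_{Q_0}$. Suppose that (ii) holds. Since $A$ is amenable and $Q_0$ is not, \eqref{eq.BB} and Lemma \ref{lem.novector} give $(\iota_l\gamma,\iota_l\gamma)_{\M_n(M)} \subset \M_n(B)$. So $w^* X w$ is finite, and $ww^*$ is a non-zero finite projection of $X$. This is a contradiction, so (i) holds.

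By maximality, we get partial isometries $w_k$ with $w_k w_k^* \in X$, $\sum_k w_k w_k^* = 1$ and $w_k^* \rho(Q_0) w_k \subset D$. For $y \in D_1$, the element $w_k^* \rho(y) w_m$ intertwines two tame homomorphisms $Q_0 \to D$. It lies in $D$ by Lemma \ref{lem.mixing}. So $w_k^* \rho(D) w_m \subset D$ for all $k,m$.

Choose isometries $s_k \in D$ with orthogonal ranges and put $V = \sum_k w_k s_k^*$. Then $VV^* = 1$ and $V^* \rho(D) V \subset D$. The projection $V^* V \in D$ is equivalent to $1$ in $D$, so $V$ can be replaced by a unitary.

From now on, $\si := \rho|_D$ is an endomorphism of $D$. It is with expectation, because both inclusions $\rho(D) \subset \rho(M) \subset M$ are.

{\bf Step 2. The extension is standard.} Fix $j$ and a non-zero projection $f \in (\rho\iota_j,\rho\iota_j)$. Apply Lemma \ref{lem.locate} to $f \rho\iota_j$. Case (i) is excluded by \eqref{eq.noQ} and Lemma \ref{lem.mixing}. So we get $l$, $\gamma$ and $w$ as in (ii).

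Let $\xi_\varphi$ be the vector of $\varphi$. By \eqref{eq.DB}, the non-zero vector $\xi = w \xi_\varphi$ belongs to the $D$-$Q$-bimodule
$$(\M_{1,n}(\C) \ot L^2(M)) \, \iota_l(\gamma(1)) \cong H'' e_l \ot_{R_l} K(\gamma) \; .$$
It satisfies $\si\pi_j(x) \xi = \xi \cdot x$ for all $x \in R_j$. By Lemma \ref{lem.novector} with $Y = \C$, the component of $\xi$ along any coarse $R_l$-$R_j$-subbimodule of $K(\gamma)$ is zero.

Decompose $K(\gamma)$ into a multiple of $L^2(Q)$ and a bimodule without $Q$-central vectors. By (c), $\xi$ is supported on the first summand. By (b), $l = j$. So $(\iota_j, f\rho\iota_j)_M \neq \{0\}$.

As $f$ was arbitrary, $\rho\iota_j \ll \iota_j$. Restricting to $R_j$ and using Lemma \ref{lem.mixing}, we get $(\iota_j,\rho\iota_j)_M \subset (\pi_j,\si\pi_j)_D$. Hence $\si \in \cE$ and $\rho = \widehat\si$.
\end{proof}

\section{Proof of the main theorem and its corollaries}\label{sec.proof}

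\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $M$ as in Section \ref{sec.amalgam}. Statement 1 follows from Lemmas \ref{lem.enlarge} and \ref{lem.flow}.

By Propositions \ref{prop.test} and \ref{prop.extend}, $\si \mapsto \widehat\si$ is a fully faithful unitary tensor functor on $\cG$. It preserves solutions of the conjugate equations, so it takes values in $\End_0(M)$. By Propositions \ref{prop.rigid} and \ref{prop.test}, every endomorphism $\rho$ of $M$ with expectation is a countable direct sum of endomorphisms $\widehat\si$ with $\si \in \cG$. This proves statement 3. If $\rho$ has finite index, the sum is finite. Together with Lemma \ref{lem.enlarge}, we get
$$\la \cS \ra \simeq \cG \simeq \End_0(M) \; .$$

It remains to follow the modular endomorphisms. We already did so for $\Psi$. Let $\si \in \End_0(D)$ be irreducible and modular, with $\wt\si$ implemented by $V_1,\ldots,V_n \in \wt D$. For $w \in (\pi_j,\si\pi_j)_D$, \eqref{eq.comm} shows that $w^* V_a$ lies in $Z_j \ot L(\R)$, which commutes with $\iota_j(Q)$. By \eqref{eq.standard}, it follows that $\widehat\si(x) V_a = V_a x$ for all $x \in M$.

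By Lemma \ref{lem.flow}, the $V_a^* \theta_s(V_b)$ are central in $\wt M$. So $x \mapsto \sum_a V_a x V_a^*$ commutes with $\theta$ on $\wt M$. It scales the trace by $n = d(\widehat\si)$. By Lemma \ref{lem.unique}, it is the canonical extension of $\widehat\si$. Thus $\widehat\si$ is modular, with the same cocycle as $\si$. The reducible case follows by taking direct sums.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.minimal}]
Apply Theorem \ref{thm.main} to a factor with the given flow of weights and to $\cS = \emptyset$. Let $\iota : M_0 \to M$ be the inclusion of an irreducible finite index subfactor. Its index equals $d(\iota\overline\iota)$, which is an integer by (I2).

Suppose that $M$ is of type III$_1$. Its flow of weights is trivial, so the irreducible objects of $\End_0(M)$ are automorphisms and their classes form the group $\R$. An automorphism $\alpha$ is contained in $\iota\overline\iota$ exactly when $\alpha\iota \cong \iota$, and then with multiplicity one. These classes form a finite subgroup of $\R$. So $\iota\overline\iota \cong \id$ and $M_0 = M$.
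\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.category}]
Let $N_0$ be a factor with flow of weights $F$. By \cite{BHP}, $\cC$ is equivalent to a full subcategory of the finite index bimodules of a II$_1$ factor $P$ with separable predual. Put $N = N_0 \ot P$, and let $\cS$ correspond to the bimodules $L^2(N_0) \ot K$ with $K \in \cC$ irreducible.

The core of $N$ is $\wt N_0 \ot P$. So the modular endomorphisms of $N$ are, up to unitary equivalence, the $\mu \ot \id$ with $\mu$ modular. The intertwiner space between two exterior tensor products of such bimodules is the tensor product of the intertwiner spaces. Hence $\la \cS \ra \simeq \Mod(F) \boxtimes \cC$, and Theorem \ref{thm.main} applies.
\end{proof}

\section{Appendix. Coarse hyperfinite subfactors}

The case $\cK = \{0\}$ of the following lemma is due to Popa \cite{P2}, and the inductive scheme of the proof is his. We include an argument because we need an arbitrary additional bimodule.

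\begin{lemma}\label{lem.coarse}
Let $Q$ be a II$_1$ factor and $\cK$ a separable $Q$-$Q$-bimodule without non-zero central vectors. There is a hyperfinite II$_1$ subfactor $R_0 \subset Q$ such that $\cK \oplus (L^2(Q) \ominus L^2(R_0))$ is a coarse $R_0$-$R_0$-bimodule.
\end{lemma}
\begin{proof}
Call a vector bounded if it is both left and right bounded. Such vectors are dense in every bimodule over a II$_1$ factor.

{\bf Step 1.} Let $P$ be a II$_1$ factor, $H$ a $P$-$P$-bimodule and $\zeta \in H$ orthogonal to the central vectors. For a matrix subfactor $C \subset P$, let $p_C$ be the projection onto the $C$-central vectors. We claim that $m := \inf_C \|p_C \zeta\|$ is zero.

Choose $C$ such that $\zeta' = p_C \zeta$ satisfies $\|\zeta'\|^2 < m^2 + \eps^2$. Every symmetry $s \in C' \cap P$ of trace zero lies in a unital copy $C_1$ of $\M_2(\C)$ in $C' \cap P$. Since $\|p_{C_1}\zeta'\| \geq m$, we get $\|s\zeta' - \zeta' s\| \leq 2\eps$. The self-adjoint contractions of trace zero form the weakly closed convex hull of these symmetries. So $\|x\zeta' - \zeta' x\| \leq 8\eps$ for all contractions $x \in C' \cap P$. Averaging over the unitaries of $C' \cap P$ gives a $P$-central vector within distance $8\eps$ of $\zeta'$. But $\zeta'$ is orthogonal to such vectors, so $m \leq 8\eps$. The claim follows.

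{\bf Step 2.} Let $F,F' \subset H$ be finite sets of bounded vectors, with $F$ orthogonal to the central vectors, and let $\eps > 0$. We claim that there is a unital copy $C_1 \subset P$ of $\M_2(\C)$ with
$$|\la a \xi b,\eta \ra - \tau(a)\tau(b) \la \xi,\eta \ra| < \eps$$
for all contractions $a,b \in C_1$ and all $\xi \in F$, $\eta \in F'$.

By Step 1, applied to a direct sum, there are matrix subfactors $C \subset P$ of arbitrarily large even size $n$ such that all $\|p_C \xi\|$, $\xi \in F$, are as small as we like. Fix $\M_2(\C) \subset C$ and let $v$ be a Haar distributed unitary in $C$. For $a,b \in \M_2(\C)$, the mean of $(vav^*) \xi (vbv^*)$ equals $\alpha \xi + \alpha' p_C \xi$, where
$$\alpha + \alpha' n^{-2} = \tau(a)\tau(b) \quad\text{and}\quad \alpha + \alpha' = \tau(ab) \; .$$
The functions $v \mapsto \la (vav^*)\xi(vbv^*),\eta \ra$ are Lipschitz for $\|\cdot\|_2$, with constants independent of $n$. By concentration of measure \cite{GM}, they are close to their means with probability tending to $1$. So $C_1 = v \M_2(\C) v^*$ works for a suitable $v$.

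{\bf Step 3.} Take a dense sequence $\xi_i \oplus x_i$ in $\cK \oplus L^2(Q)$, with $\xi_i$ bounded and $x_i \in Q$. We construct increasing subfactors $C_k \cong \M_{2^k}(\C)$ of $Q$. Write $E_k$ for the expectation onto $C_k$, and put
$$\zeta_{i,k} = \xi_i \oplus (x_i - E_k(x_i)) \; , \qquad \omega_{i,k}(a \ot b\op) = \la a \zeta_{i,k} b, \zeta_{i,k} \ra \; .$$
The $(C_k' \cap Q)$-central vectors of $\cK \oplus L^2(Q)$ are those of $0 \oplus L^2(C_k)$. They are orthogonal to $C_k \zeta_{i,k} C_k$. So Step 2, applied to $P = C_k' \cap Q$, yields $C_{k+1}$ such that for all $i \leq k$:
\begin{itemize}
\item on $C_{k+1} \ot C_{k+1}\op$, the functionals $\omega_{i,k}$ and $\omega_{i,k} \circ (E_k \ot E_k)$ differ by at most $2^{-k}$ in norm;
\item $\|\zeta_{i,k+1} - \zeta_{i,k}\| \leq 2^{-k}$.
\end{itemize}
For the second condition, include the vector $0 \oplus 1$ in $F'$.

Let $R_0$ be generated by the $C_k$. For fixed $i$, the normal functionals $\omega_{i,k} \circ (E_k \ot E_k)$ on $R_0 \ot R_0\op$ form a Cauchy sequence in norm. On every $C_k \ot C_k\op$, their limit is the vector functional of $\xi_i \oplus (x_i - E_{R_0}(x_i))$. So each of these vectors generates a coarse $R_0$-$R_0$-bimodule. They are dense in $\cK \oplus (L^2(Q) \ominus L^2(R_0))$.
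\end{proof}

\begin{proposition}\label{prop.pair}
Every II$_1$ factor $Q$ with property (T) has hyperfinite II$_1$ subfactors $R_1,R_2$ satisfying conditions {\rm (a)}, {\rm (b)} and {\rm (c)} of Section \ref{sec.amalgam}.
\end{proposition}
\begin{proof}
Choose a countable set of homomorphisms $\gamma_k$ that is dense, for pointwise $\|\cdot\|_2$-convergence, among the homomorphisms $Q \to \M_n(Q)$, for every $n$. If $\gamma \neq 0$ and $\gamma_k$ is close to $\gamma$, then $\gamma(1)\gamma_k(1)$ almost intertwines $\gamma_k$ and $\gamma$. By property (T), $(\gamma_k,\gamma) \neq \{0\}$.

Every subbimodule of a $K(\gamma)$ is again of this form. So, by maximality, every $K(\gamma)$ is contained in a multiple of $\bigoplus_k K(\gamma_k)$. Let $\cK$ be the part of this direct sum that is disjoint from $L^2(Q)$, and take $R_0 \subset Q$ as in Lemma \ref{lem.coarse}.

Let $\alpha$ be an outer automorphism of $R_0$. Apply Lemma \ref{lem.coarse} again, to the factor $R_0$ and the bimodule $L^2(R_0)$ with left action twisted by $\alpha$. Call the resulting subfactor $R_1$ and put $R_2 = \alpha(R_1)$. Then $L^2(R_0) \ominus L^2(R_j)$ is a coarse $R_j$-$R_j$-bimodule, and $L^2(R_0)$ is a coarse $R_2$-$R_1$-bimodule. Coarseness passes to subfactors and to contragredients. With the choice of $R_0$, this gives (a), (b) and (c).
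\end{proof}

\end{document}
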